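\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\UU{\mathbb{U}}
\def\VV{\mathbb{V}}
\def\FF{\mathbb{F}}
\def\cT{\mathcal{T}}
\def\JD{\mathcal{J}_{\mathcal{D}}}
\def\JA{\mathcal{J}_{\mathcal{A}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Average Continuous Control of Piecewise Deterministic Markov Processes without Relaxed Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Costa and Dufour on the existence of an ordinary feedback control minimizing the long run average cost of a piecewise deterministic Markov process (PDMP). Boundary jumps, state dependent action sets, and unbounded jump rates and costs are all allowed. The key step identifies the value of the one-stage problem with the least nonnegative supersolution of an integral equation in which the minimum is taken pointwise, over the original actions. Measurability, the optimality of a feedback and the passage to the limit in the discount factor all follow from this fact. Neither relaxed controls nor differentiation along the flow is used, and two of the original hypotheses are dropped.
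\end{abstract}

{\small
\noindent{\bf Keywords:} piecewise deterministic Markov processes, long run average cost, feedback control, uniformization, vanishing discount

\noindent{\bf AMS subject classification:} Primary 90C40; Secondary 93E20, 60J25}

\section{Introduction}

A piecewise deterministic Markov process (PDMP), in the sense of Davis \cite{davis93}, moves along a flow $\phi$ and jumps either at random, with a rate $\lambda$, or because it has reached the boundary of the state space. A kernel $Q$ gives its new position. In the problem studied here an action is applied to $\lambda$ and $Q$ at every instant, and the flow is not controlled.

\bigskip

The usual treatment of such problems goes back to Yushkevich \cite{yushkevich80} and Davis \cite{davis93}. One observes the process at its jump times and regards the whole control function used between two jumps as a single action. To gain compactness these functions are replaced by relaxed (measure-valued) controls, and a further argument leads back to ordinary ones; see \cite{forwick04,costa13,guo20}. Costa and Dufour \cite{costa10} carried this out for the long run average cost. Their final result, Theorem 8.5 in \cite{costa10}, states that under bounds on the relative discounted value functions the optimal average cost is constant and is attained by a specified feedback control.

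\bigskip

We prove that theorem, for the same feedback and under fewer hypotheses (see Theorem \ref{main} and Remark \ref{compare}). The idea is to raise the jump rate to $\overline{\lambda}(x)=\max_a\lambda(x,a)$ by adding jumps that do not move the process. The survival probability then no longer depends on the control, so one can minimize under the integral sign. This defines a monotone operator whose least nonnegative supersolution turns out to be the one-stage value (see Theorem \ref{least}). That value is therefore a limit of measurable iterates, and a pointwise minimizer attains it. It is also lower semicontinuous in the data, because a lower limit of supersolutions is a supersolution by Fatou's lemma.

This argument replaces four parts of \cite{costa10}: the weak$^*$ compactness of relaxed controls (section 3.1), measurability on that space (Propositions 3.3 and 3.4), semicontinuity on it (Proposition 5.7), and the return to ordinary controls through an integro-differential equation (Theorem 6.4). Beyond basic measure theory we quote only the measurable selection theorem on the original action sets, which is already needed to define the feedback.

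\bigskip

The tools themselves are not new. Fictitious jumps are the uniformization device of Lippman \cite{lippman75} and Serfozo \cite{serfozo79}, and state dependent dominating rates are standard for pure jump processes \cite{guo09}. The closest work is that of Costa, Dufour and Piunovskiy \cite{costa16}, who solve the discounted Hamilton--Jacobi--Bellman equation of a PDMP with bounded jump rate by iterating an operator like ours with a constant rate. Costa and Dufour \cite{costa19} obtain a Hamilton--Jacobi--Bellman inequality for the average cost, under continuity, compactness and non-explosion hypotheses of their own.\footnote{This account of \cite{costa16,costa19} rests on their abstracts and on our recollection of the method of \cite{costa16}, not on the full texts.} Guo and Zhang \cite{guo21} add fictitious jumps to a PDMP at a constant rate and sum the same Poisson series as in Lemma \ref{series}, but they keep relaxed controls. Our contribution is to use this device to identify the one-stage operator of \cite{costa10} in full generality, and so to remove the four parts listed above. The verification step (Proposition \ref{verif}) condenses Proposition 4.4 of \cite{costa10}. The last two steps follow, as they do there, the discrete-time scheme of \cite{sennott89,schal93,hernandez96}.

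\bigskip

Section \ref{pre} describes the model and section \ref{oper} introduces the two operators. Section \ref{feed} relates them and produces the feedback. Section \ref{disc} treats the discounted cost and section \ref{vanish} the average cost. Two elementary lemmas are proved in the appendix.

\section{Notation and assumptions}
\label{pre}

Measurable always means Borel measurable, $\RR_+=[0,\infty)$, and $0\cdot\infty=0$. The model consists of the following objects.
\begin{itemize}
\item An open set $E\subset\RR^d$, with boundary $\partial E$ and closure $\overline{E}$. We write $\FF$ for the set of measurable functions from $E$ to $[0,\infty]$.
\item A continuous flow $\phi:\RR^d\times\RR_+\to\RR^d$, with $\phi(x,0)=x$ and $\phi(x,t+s)=\phi(\phi(x,t),s)$. For $x\in E$ let $t_*(x)=\inf\{t>0:\phi(x,t)\in\partial E\}$. When $x$ is fixed we write $x_t=\phi(x,t)$ and $t_*=t_*(x)$. If $t_*=\infty$, every term evaluated at $t_*$ is omitted and $(t,t_*]$ means $(t,\infty)$.
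\item A Borel space $\UU$ of actions, and nonempty sets $\UU(y)\subset\UU$ for $y\in\overline{E}$.
\item A jump rate $\lambda$ and a running cost $f$ on $\overline{E}\times\UU$, and a boundary cost $r$ on $\partial E\times\UU$, all measurable with values in $\RR_+$.
\item A stochastic kernel $Q$ on $E$ given $\overline{E}\times\UU$. We write $Qg(y,a)=\int_E g(z)Q(y,a;dz)$.
\end{itemize}

\begin{assumption}
\label{Acomp}
Each $\UU(y)$ is compact, and $K=\{(y,a):y\in\overline{E},\,a\in\UU(y)\}$ is a Borel set.
\end{assumption}

\begin{assumption}
\label{Acont}
As functions on $\UU(y)$: for $y\in E$, $\lambda(y,\cdot)$ is continuous and $f(y,\cdot)$ is lower semicontinuous; for $y\in\partial E$, $r(y,\cdot)$ is lower semicontinuous; for $y\in\overline{E}$ and $g$ bounded and measurable, $Qg(y,\cdot)$ is continuous.
\end{assumption}

\noindent Let $\mathcal{S}_{\UU}$ be the set of measurable $u:\overline{E}\to\UU$ with $u(y)\in\UU(y)$ for all $y$. We use the following \emph{selection theorem} (\cite{himmelberg76}; see also Propositions D.4 and D.5 in \cite{hernandez96}).
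\begin{quote}
Under Assumption \ref{Acomp}, let $\ell:K\to\RR$ be measurable, with $\ell(y,\cdot)$ lower semicontinuous on $\UU(y)$ for each $y$. Then there is $u\in\mathcal{S}_{\UU}$ such that $\ell(y,u(y))=\min_{a\in\UU(y)}\ell(y,a)$ for all $y$. In particular the minimum is measurable in $y$.
\end{quote}
Passing to $\arctan\ell$ allows the value $+\infty$. Taking $\ell=-\lambda$ on $E$ and $\ell=0$ on $\partial E$ shows that $\overline{\lambda}(y)=\max_{a\in\UU(y)}\lambda(y,a)$ is finite and measurable on $E$.

\begin{assumption}
\label{Aint}
$\overline{\Lambda}(x,t)=\int_0^t\overline{\lambda}(x_s)ds<\infty$ for all $x\in E$ and all finite $t\leq t_*(x)$.
\end{assumption}

\begin{assumption}
\label{Axi}
There are a measurable $\xi:E\to\RR_+$ and $K_\xi<\infty$ such that, for all $x\in E$, $\lambda(x,\cdot)\geq\xi(x)$ on $\UU(x)$ and $\int_0^{t_*}e^{-\int_0^t\xi(x_s)ds}dt\leq K_\xi$.
\end{assumption}

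\noindent An \emph{ordinary control} at $x\in E$ is a pair $\Upsilon=(\nu,\nu_\partial)$, where $\nu$ is measurable, $\nu(s)\in\UU(x_s)$ for $0\leq s<t_*$, and $\nu_\partial\in\UU(x_{t_*})$. These pairs form the set $\VV(x)$. When $x$ and $\Upsilon$ are fixed we write $\Lambda(t)=\int_0^t\lambda(x_s,\nu(s))ds$.

A \emph{strategy} $U\in\mathcal{U}$ assigns to each $n\in\NN$ and $x\in E$ a control $(u(n,x,\cdot),u_\partial(n,x))\in\VV(x)$, where $u$ and $u_\partial$ are jointly measurable in their arguments. It determines the jump times $T_n$ and the post-jump locations $Z_n$ as follows. Let $T_0=0$ and let $Z_0$ be the initial state. Given $\mathcal{F}_n=\sigma(T_j,Z_j:j\leq n)$, if $Z_n=x$ and $\Upsilon$ is the control assigned to $(n,x)$, then $(T_{n+1}-T_n,Z_{n+1})$ has the law
\begin{equation}
\label{law}
I_{\{s<t_*\}}e^{-\Lambda(s)}\lambda(x_s,\nu(s))\,ds\,Q(x_s,\nu(s);dz)
+e^{-\Lambda(t_*)}\delta_{t_*}(ds)\,Q(x_{t_*},\nu_\partial;dz).
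\end{equation}
By Assumption \ref{Axi} this is a probability, and the mean sojourn time $\int_0^{t_*}e^{-\Lambda(s)}ds$ is at most $K_\xi$. The controlled process is $X(t)=\phi(Z_n,t-T_n)$ for $T_n\leq t<T_{n+1}$, and $E^U_x$ denotes expectation when $Z_0=x$.

\begin{assumption}
\label{Ajump}
For every strategy and every initial state, $T_n\to\infty$ almost surely.
\end{assumption}

\noindent Let $a(s)=u(n,Z_n,s-T_n)$ for $T_n\leq s<T_{n+1}$. For $\alpha\geq0$ the cost accumulated by time $t$ is
$$
C_\alpha(t)=\int_0^te^{-\alpha s}f(X(s),a(s))ds
+\sum_{\substack{n\geq1:\ T_n\leq t,\\ X(T_n-)\in\partial E}}e^{-\alpha T_n}\,r\bigl(X(T_n-),u_\partial(n-1,Z_{n-1})\bigr).
$$
The average cost, its optimal value and, for $\alpha>0$, the optimal discounted cost are
$$
\mathcal{A}(U,x)=\limsup_{t\to\infty}\frac{E^U_x[C_0(t)]}{t},\quad
\JA(x)=\inf_{U\in\mathcal{U}}\mathcal{A}(U,x),\quad
\JD^\alpha(x)=\inf_{U\in\mathcal{U}}E^U_x[C_\alpha(\infty)].
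$$

\begin{assumption}
\label{Afin}
$\JD^\alpha$ is finite on $E$ for each $\alpha>0$.
\end{assumption}

\noindent Each $u\in\mathcal{S}_{\UU}$ gives the controls $u_\phi(x)=\bigl(u(\phi(x,\cdot)),u(x_{t_*})\bigr)\in\VV(x)$. Assigning $u_\phi(x)$ to every $(n,x)$ defines the \emph{feedback strategy} $U_\phi$. It belongs to $\mathcal{U}$ because $u$, $\phi$ and $t_*$ are measurable.

\begin{remark}
\label{compare}
Assumptions \ref{Acomp}--\ref{Afin} are in force throughout. They follow from Assumptions 2.1--2.7, 5.1--5.4 and 5.5 a), b) of \cite{costa10}. We do not need Assumption 3.2 of that paper (measurability of the set of state/relaxed-control pairs) or its Assumption 5.5 c) (integrability of $\sup_af$ along the flow).
\end{remark}

\section{Discrete-time operators and lower semicontinuity}
\label{oper}

In this section we recall the one-stage operator of \cite{costa10} and introduce the operator that will be used to compute it.

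\subsection{The one-stage operator}

Let $\alpha\geq0$, $\rho\in\RR$, and let $g:E\to(-\infty,\infty]$ be measurable and bounded from below. For $x\in E$ and $\Upsilon\in\VV(x)$ define a signed measure on $(0,t_*]$ by
\begin{align*}
\sigma(ds)={}&e^{-\alpha s-\Lambda(s)}\,[f-\rho+\lambda Qg](x_s,\nu(s))\,ds\\
&+e^{-\alpha t_*-\Lambda(t_*)}\,[r+Qg](x_{t_*},\nu_\partial)\,\delta_{t_*}(ds).
\end{align*}
Its negative part is finite, since $\int_0^{t_*}e^{-\Lambda}ds\leq K_\xi$ and $\int_0^{t_*}e^{-\Lambda}d\Lambda\leq1$.

\begin{definition}
The one-stage cost and the one-stage operator are
$$
V(x,\Upsilon)=\sigma((0,t_*]),\qquad
\cT_\alpha(\rho,g)(x)=\inf_{\Upsilon\in\VV(x)}V(x,\Upsilon).
$$
We write $\cT$ for $\cT_0$.
\end{definition}

\noindent In the notation of \cite{costa10}, $V=-\rho\mathcal{L}_\alpha+L_\alpha f+H_\alpha r+G_\alpha g$. Let $[\Upsilon]_t=(\nu(t+\cdot),\nu_\partial)\in\VV(x_t)$. The flow property gives
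\begin{equation}
\label{tail}
\sigma((t,t_*])=e^{-\alpha t-\Lambda(t)}\,V(x_t,[\Upsilon]_t),\qquad 0\leq t<t_*.
\end{equation}
Let $R(t)=C_\alpha(t)-\rho\int_0^te^{-\alpha s}ds$. If $U$ assigns $\Upsilon$ to $(0,x)$, then (\ref{law}) and Fubini's theorem give
\begin{equation}
\label{head}
\sigma((0,t\wedge t_*])=E^U_x\bigl[R(t\wedge T_1)+I_{\{T_1\leq t\}}e^{-\alpha T_1}g(Z_1)\bigr],\qquad 0\leq t\leq\infty.
\end{equation}
Take $t=\infty$. Since $\alpha\int_0^{T_1}e^{-\alpha s}ds+e^{-\alpha T_1}=1$ and $E^U_x[T_1]\leq K_\xi$, we obtain
\begin{align}
\cT_\alpha(\rho-\alpha c,g+c)&=\cT_\alpha(\rho,g)+c&&(c\in\RR),\label{shift}\\
\cT(\rho,g)&\geq\inf g-\rho K_\xi&&(\rho\geq0).\label{lower}
\end{align}

\subsection{The uniformized operator}

For $v,g\in\FF$ define $\ell_{v,g}:K\to[0,\infty]$ by
$$
\ell_{v,g}(y,a)=
\begin{cases}
f(y,a)+\lambda(y,a)Qg(y,a)+\bigl[\overline{\lambda}(y)-\lambda(y,a)\bigr]v(y),&y\in E,\\
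r(y,a)+Qg(y,a),&y\in\partial E.
\end{cases}
$$
Thus $g$ is charged after a true jump and $v$ after a fictitious one. Let $F_{v,g}(y)=\inf_{a\in\UU(y)}\ell_{v,g}(y,a)$ and
$$
\Phi_\alpha(\rho,v,g)(x)=\int_0^{t_*}e^{-\alpha s-\overline{\Lambda}(x,s)}\bigl[F_{v,g}(x_s)-\rho\bigr]ds
+e^{-\alpha t_*-\overline{\Lambda}(x,t_*)}F_{v,g}(x_{t_*}).
$$
The term containing $\rho$ is finite because $\overline{\lambda}\geq\xi$.

\begin{definition}
\label{defsel}
A $(v,g)$-selector is a $u\in\mathcal{S}_{\UU}$ with $\ell_{v,g}(y,u(y))=F_{v,g}(y)$ for all $y\in\overline{E}$.
\end{definition}

\noindent If $v$ is finite, the term $\overline{\lambda}(y)v(y)$ does not affect the minimization. The condition is then that $u(y)$ minimize over $\UU(y)$
\begin{equation}
\label{ham}
\begin{cases}
f(y,a)-\lambda(y,a)\bigl[v(y)-Qg(y,a)\bigr],&y\in E,\\
r(y,a)+Qg(y,a),&y\in\partial E.
\end{cases}
\end{equation}
This is the definition of $\widehat{u}(v,g)$ in \cite{costa10}, and we use it also for finite $v,g$ that are merely bounded from below. The minimizers in (\ref{ham}) do not change when the same constant is added to $v$ and $g$.

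\bigskip

\noindent The next lemma is proved in the appendix.

\begin{lemma}
\label{fatou}
\begin{enumerate}
\item[a)] For $v,g\in\FF$ a $(v,g)$-selector exists, and $F_{v,g}$ and $\Phi_\alpha(\rho,v,g)$ are measurable.
\item[b)] Let $\alpha_k\to\alpha$ in $\RR_+$, $\rho_k\to\rho$ in $\RR$, and $v_k,g_k\in\FF$. Set $v=\liminf_kv_k$ and $g=\liminf_kg_k$. Then $\liminf_k\Phi_{\alpha_k}(\rho_k,v_k,g_k)\geq\Phi_\alpha(\rho,v,g)$.
\end{enumerate}
\end{lemma}

\section{Existence of an ordinary feedback selector}
\label{feed}

In this section we relate the two operators. Fix $\alpha\geq0$, $\rho\in\RR$ and $g\in\FF$, and write $\Phi v=\Phi_\alpha(\rho,v,g)$. A \emph{supersolution} is a function $v\in\FF$ such that $v\geq\Phi v$.

\begin{theorem}
\label{least}
Let $w=\cT_\alpha(\rho,g)$.
\begin{enumerate}
\item[a)] If $v$ is a supersolution and $u$ is a $(v,g)$-selector, then $v(x)\geq V(x,u_\phi(x))\geq w(x)$ for all $x\in E$.
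\item[b)] If $w\geq0$, then $w$ is measurable and is a supersolution. Consequently $w(x)=V(x,u_\phi(x))$ for every $(w,g)$-selector $u$ and all $x\in E$.
\end{enumerate}
\end{theorem}

\noindent The proof takes place on a single trajectory. Fix $x\in E$ and $\Upsilon\in\VV(x)$, and let $D(t)=\overline{\Lambda}(x,t)-\Lambda(t)$. By Assumption \ref{Aint}, $D$ is nondecreasing and absolutely continuous on $[0,t]$ for each finite $t\leq t_*$. For $\psi:[0,t_*)\to(-\infty,\infty]$ measurable and bounded from below, set
$$
\Psi\psi(t)=\int_{(t,t_*]}e^{D(t)-D(s)}\sigma(ds)+\int_t^{t_*}e^{D(t)-D(s)}\psi(s)\,dD(s).
$$
The operator $\Psi$ is monotone. For a function $v$ on $E$ write $\widetilde{v}(t)=e^{-\alpha t-\Lambda(t)}v(x_t)$. In the definition of $\Phi v(x_t)$, bound $F_{v,g}$ by the value of $\ell_{v,g}$ at the action prescribed by $\Upsilon$. Since
$$
e^{-\alpha t-\Lambda(t)}\,e^{-\alpha(s-t)-\overline{\Lambda}(x_t,s-t)}=e^{D(t)-D(s)}\,e^{-\alpha s-\Lambda(s)},
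$$
we get, for every $v\in\FF$,
\begin{equation}
\label{link}
\widetilde{\Phi v}\leq\Psi\widetilde{v},\quad\text{with equality if $\Upsilon=u_\phi(x)$ for a $(v,g)$-selector $u$.}
\end{equation}
The following lemma, proved in the appendix, says that fictitious jumps do not change the cost of a fixed control.

\begin{lemma}
\label{series}
The function $S(t)=\sigma((t,t_*])$ satisfies $\Psi S=S$, and $\Psi^n0\to S$ pointwise on $[0,t_*)$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{least}:}
a) Take $\Upsilon=u_\phi(x)$. By (\ref{link}), $\widetilde{v}\geq\Psi\widetilde{v}$. As $\widetilde{v}\geq0$, it follows that $\widetilde{v}\geq\Psi^n\widetilde{v}\geq\Psi^n0\to S$. At $t=0$ this reads $v(x)\geq V(x,u_\phi(x))$. The other inequality holds by the definition of $w$.

b) Let $v_0=0$, $v_{n+1}=\max(0,\Phi v_n)$ and $v=\liminf_nv_n$. By Lemma \ref{fatou} these functions belong to $\FF$ and $v\geq\Phi v$. Hence $v\geq w$ by a).

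Now take any $x\in E$ and $\Upsilon\in\VV(x)$. Since $w\geq0$, (\ref{tail}) gives $S\geq0=\widetilde{v}_0$. If $\widetilde{v}_n\leq S$, then by (\ref{link})
$$
\widetilde{v}_{n+1}\leq\max(0,\Psi\widetilde{v}_n)\leq\max(0,\Psi S)=S.
$$
So $v_n(x)\leq S(0)=V(x,\Upsilon)$ for all $n$, and therefore $v\leq w$. Thus $w=v$, and the last claim follows from a).
\hfill$\Box$

\begin{corollary}
\label{lsc}
Let $\alpha_k\to\alpha$ in $\RR_+$, $\rho_k\to\rho$ in $\RR$, $g_k\in\FF$ and $g=\liminf_kg_k$. If $w_k=\cT_{\alpha_k}(\rho_k,g_k)\geq0$ for all $k$, then $\liminf_kw_k\geq\cT_\alpha(\rho,g)$.
\end{corollary}
\textbf{Proof:} By Theorem \ref{least} b), $w_k\in\FF$ and $w_k\geq\Phi_{\alpha_k}(\rho_k,w_k,g_k)$. By Lemma \ref{fatou} b), $\liminf_kw_k$ is a supersolution for $(\alpha,\rho,g)$. Apply Theorem \ref{least} a).
\hfill$\Box$

\bigskip

\noindent We next pass from one stage to the whole process.

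\begin{proposition}
\label{verif}
Let $\alpha,\rho\geq0$, $g\in\FF$ and $w=\cT_\alpha(\rho,g)$, and suppose that $0\leq w\leq g$. Then the feedback strategy $U_\phi$ of any $(w,g)$-selector $u$ satisfies
$$
E^{U_\phi}_x[C_\alpha(t)]\leq w(x)+\rho t,\qquad x\in E,\ t\in\RR_+.
$$
\end{proposition}
\textbf{Proof:} Let
$$
Y_n=R(t\wedge T_n)+e^{-\alpha(t\wedge T_n)}w(X(t\wedge T_n)),
$$
so that $Y_n\geq C_\alpha(t\wedge T_n)-\rho t$. Take $\Upsilon=u_\phi(x)$ and split $\sigma$ at time $t$. If $t<t_*$, then $[\Upsilon]_t=u_\phi(x_t)$ and $\{T_1>t\}$ has probability $e^{-\Lambda(t)}$; otherwise this event is null. Hence Theorem \ref{least} b), (\ref{tail}) and (\ref{head}) give
\begin{align*}
w(x)&=E^{U_\phi}_x\bigl[R(t\wedge T_1)+I_{\{T_1\leq t\}}e^{-\alpha T_1}g(Z_1)+I_{\{T_1>t\}}e^{-\alpha t}w(X(t))\bigr]\\
&\geq E^{U_\phi}_x[Y_1].
\end{align*}
On $\{T_n\leq t\}$, apply this inequality with $(Z_n,t-T_n)$ in place of $(x,t)$, multiply by $e^{-\alpha T_n}$ and add $R(T_n)$. The result is $Y_n\geq E^{U_\phi}_x[Y_{n+1}|\mathcal{F}_n]$. On $\{T_n>t\}$ we have $Y_{n+1}=Y_n$. Therefore
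$$
E^{U_\phi}_x[C_\alpha(t\wedge T_n)]-\rho t\leq E^{U_\phi}_x[Y_n]\leq Y_0=w(x).
$$
Let $n\to\infty$, using Assumption \ref{Ajump} and monotone convergence.
\hfill$\Box$

\begin{remark}
The same argument gives Theorem 6.2 of \cite{costa10}, which is not needed below. Let $\rho\geq0$ and let $h=\cT(\rho,h)$ be finite, measurable and bounded from below. Suppose that for all $U\in\mathcal{U}$
$$
\limsup_{t\to\infty}\frac1t\limsup_{n\to\infty}E^U_x[h(X(t\wedge T_n))]=0.
$$
By (\ref{shift}) we may assume $h\geq0$, and then $\mathcal{A}(U_\phi,x)\leq\rho$ for every $(h,h)$-selector $u$. A control that is arbitrary up to time $t$ and follows $u$ afterwards has one-stage cost at least $h(x)$. So (\ref{tail}) and (\ref{head}) give $h(x)\leq E^U_x[Y_1]$ for every $U$, and conditioning gives $h(x)\leq E^U_x[Y_n]$. Letting $n\to\infty$, dividing by $t$ and letting $t\to\infty$ yields $\rho\leq\mathcal{A}(U,x)$. Finally, for $\Upsilon=u_\phi(x)$ the measure $\sigma$ is finite and $h(x_t)=e^{\Lambda(t)}\sigma((t,t_*])$. Thus $h$ is absolutely continuous along the flow, with a limit at the boundary.
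\end{remark}

\section{The discounted optimality equation}
\label{disc}

In this section $\alpha>0$ is fixed, and we apply value iteration.

\begin{theorem}
\label{theodis}
$\JD^\alpha$ is measurable and $\JD^\alpha=\cT_\alpha(0,\JD^\alpha)$.
\end{theorem}
\textbf{Proof:} Let $g_0=0$ and $g_{n+1}=\cT_\alpha(0,g_n)$. These functions are nonnegative, so they belong to $\FF$ by Theorem \ref{least} b). Since $\cT_\alpha(0,\cdot)$ is monotone, they increase to some $g\in\FF$ with $g\leq\cT_\alpha(0,g)$. Corollary \ref{lsc} gives the reverse inequality, so $g=\cT_\alpha(0,g)$. Proposition \ref{verif}, with $\rho=0$ and $t\to\infty$, then shows that $\JD^\alpha\leq g$.

Conversely, let $U\in\mathcal{U}$ and $n\in\NN$, and set $W_j=C_\alpha(T_j)+e^{-\alpha T_j}g_{n-j}(Z_j)$ for $0\leq j\leq n$. By (\ref{head}) with $t=\infty$, for $j<n$,
$$
E^U_x[W_{j+1}|\mathcal{F}_j]\geq C_\alpha(T_j)+e^{-\alpha T_j}\cT_\alpha(0,g_{n-j-1})(Z_j)=W_j.
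$$
Hence $g_n(x)=W_0\leq E^U_x[W_n]\leq E^U_x[C_\alpha(\infty)]$, and so $g\leq\JD^\alpha$.
\hfill$\Box$

\section{The vanishing discount approach}
\label{vanish}

We now add Assumption 8.2 of \cite{costa10}. For a reference state $z_0\in E$ write
$$
\rho_\alpha=\alpha\JD^\alpha(z_0),\qquad h_\alpha=\JD^\alpha-\JD^\alpha(z_0).
$$

\begin{assumption}
\label{bounded}
For some $z_0\in E$, $\beta>0$, $K_h\geq0$ and $b:E\to\RR_+$, the numbers $\rho_\alpha$, $0<\alpha\leq\beta$, are bounded, and $-K_h\leq h_\alpha\leq b$ on $E$ for these $\alpha$.
\end{assumption}

\noindent By boundedness there are sequences $\alpha_k\downarrow0$ in $(0,\beta]$ along which $\rho_{\alpha_k}$ converges. Fix any of them and set
$$
\rho=\lim_{k\to\infty}\rho_{\alpha_k}\geq0,\qquad h=\liminf_{k\to\infty}h_{\alpha_k},\qquad w=\cT(\rho,h).
$$
Here $h$ is measurable by Theorem \ref{theodis}, and $-K_h\leq h\leq b$.

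\begin{theorem}[Costa and Dufour]
\label{main}
The function $w$ is measurable and satisfies $-K_h-\rho K_\xi\leq w\leq h$. There is a $(w,h)$-selector, that is, a $u\in\mathcal{S}_{\UU}$ minimizing (\ref{ham}) with $v=w$ and $g=h$. For every such $u$, the feedback strategy $U_\phi\in\mathcal{U}$ satisfies
$$
\rho=\JA(x)=\mathcal{A}(U_\phi,x)\qquad\text{for all }x\in E.
$$
\end{theorem}
\textbf{Proof:} Let $c=K_h+\rho K_\xi$. By Theorem \ref{theodis} and (\ref{shift}),
$$
0\leq h_{\alpha_k}+c=\cT_{\alpha_k}(\rho_{\alpha_k}-\alpha_kc,\,h_{\alpha_k}+c).
$$
Corollary \ref{lsc}, (\ref{shift}) and (\ref{lower}) therefore give
$$
h+c\geq\cT(\rho,h+c)=w+c\geq0.
$$
In particular $w$ is finite, and it is measurable by Theorem \ref{least} b). The $(w,h)$-selectors are the $(w+c,h+c)$-selectors, which exist by Lemma \ref{fatou} a). For any of them, Proposition \ref{verif} with $\alpha=0$ gives $E^{U_\phi}_x[C_0(t)]\leq w(x)+c+\rho t$. Hence $\mathcal{A}(U_\phi,x)\leq\rho$.

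It remains to show that $\rho\leq\mathcal{A}(U,x)$ for every $U\in\mathcal{U}$, which is the usual Abelian argument. Let $\gamma$ be a real number with $\gamma>\mathcal{A}(U,x)$. As $E^U_x[C_0(t)]$ is nondecreasing in $t$, there is $M<\infty$ such that $E^U_x[C_0(t)]\leq M+\gamma t$ for all $t$. By Fubini's theorem,
$$
\rho_\alpha+\alpha h_\alpha(x)=\alpha\JD^\alpha(x)\leq\alpha^2\int_0^\infty e^{-\alpha t}E^U_x[C_0(t)]\,dt\leq\alpha M+\gamma.
$$
Along $\alpha_k$ the left side tends to $\rho$, by Assumption \ref{bounded}. So $\rho\leq\gamma$, as required.
\hfill$\Box$

\section{Appendix}

\subsection{Proof of the lemma of section \ref{oper}}

\noindent\textbf{Proof of Lemma \ref{fatou}:} Let $v_k,g_k,v,g\in\FF$ with $\liminf_kv_k\geq v$ and $\liminf_kg_k\geq g$. This hypothesis passes to subsequences. We claim that
\begin{equation}
\label{joint}
\liminf_k\ell_{v_k,g_k}(y,a_k)\geq\ell_{v,g}(y,a)\quad\text{whenever $a_k\to a$ in $\UU(y)$.}
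\end{equation}
The function $g^j=j\wedge\inf_{k\geq j}g_k$ is bounded and measurable, so by Assumption \ref{Acont}
$$
\liminf_kQg_k(y,a_k)\geq\lim_kQg^j(y,a_k)=Qg^j(y,a).
$$
Monotone convergence in $j$ gives $\liminf_kQg_k(y,a_k)\geq Qg(y,a)$. For sequences in $[0,\infty]$, the lower limit of a sum or product is at least the sum or product of the lower limits. All terms and factors in $\ell$ are nonnegative, so (\ref{joint}) follows from Assumption \ref{Acont}.

a) The function $\ell_{v,g}$ is measurable, and (\ref{joint}) with $v_k=v$, $g_k=g$ shows that it is lower semicontinuous in $a$. The selection theorem gives a selector and the measurability of $F_{v,g}$. The measurability of $\Phi_\alpha(\rho,v,g)$ follows from Fubini's theorem.

b) Fix $y\in\overline{E}$ and let $a_k$ minimize $\ell_{v_k,g_k}(y,\cdot)$. Choose a subsequence along which $F_{v_k,g_k}(y)$ tends to its lower limit and $a_k$ converges in the compact set $\UU(y)$. Then (\ref{joint}) gives $\liminf_kF_{v_k,g_k}(y)\geq F_{v,g}(y)$. In the definition of $\Phi$, apply Fatou's lemma to the terms containing $F$. The term containing $\rho_k$ converges by dominated convergence, since $\int_0^{t_*}e^{-\overline{\Lambda}(x,s)}ds\leq K_\xi$.
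\hfill$\Box$

\subsection{Proof of the lemma of section \ref{feed}}

\noindent\textbf{Proof of Lemma \ref{series}:} For a continuous $p:\RR_+\to[0,1]$ let
$$
S_p(t)=\int_{(t,t_*]}p\bigl(D(\theta)-D(t)\bigr)\,\sigma(d\theta).
$$
This function is bounded from below because the negative part of $\sigma$ is finite. In $\Psi S_p(t)$, exchange the order of integration, separately for the positive and negative parts of $\sigma$, and substitute $q=D(s)-D(t)$. This gives
$$
\Psi S_p=S_{p^*},\qquad\text{where}\quad p^*(z)=e^{-z}+\int_0^ze^{-q}p(z-q)\,dq.
$$
If $p=1$ then $p^*=1$, so $\Psi S=S$. The functions $p_n(z)=e^{-z}\sum_{j<n}z^j/j!$ satisfy $p_0=0$ and $p_n^*=p_{n+1}$, so $\Psi^n0=S_{p_n}$. Since $p_n\uparrow1$ and $D$ is finite, monotone convergence for each part of $\sigma$ gives $S_{p_n}\to S$.
\hfill$\Box$

\end{document}
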